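\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\vs}{\vartheta^{\mathrm s}}
\newcommand{\vu}{\vartheta^{\mathrm u}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Dev}{Dev}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\im}{Im}

\title[Partial oscillator death in the Winfree model]{On partial oscillator death in the Winfree model:\\ the long-time and large-population limits commute}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
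We prove that mean-field theory predicts the infinite-time behavior of a large but finite, noiseless Winfree population in the partial death regime, where a positive fraction of the oscillators is at rest and a positive fraction keeps rotating. The sensitivity function may be any nondegenerate unimodal function that changes sign, the influence function is a pulse, and the frequency law may be Gaussian or Lorentzian. For strong coupling and random initial phases, the mean square deviation of the mean field from its self-consistent value, averaged over all time, tends to zero as $N\to\infty$, and every rotation number approaches its predicted value. For broad frequency bands the same holds for every initial condition, across the transition from incoherence to partial death. The proof rests on a nonlinear $L^2$ bound for the response of a heterogeneous population to a common signal. This bound holds for arbitrary phases and up to the saddle-node at the edge of the dead band. For influence functions that are not pulses, such as $1+\cos\theta$, an error term remains, of higher order than the surviving fraction.
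\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

When oscillators with different natural frequencies interact, the outcome is often a hybrid state. Part of the population is captured by the collective field, and the rest keeps drifting. Since the work of Winfree \cite{Win} and Kuramoto, such states have been computed by a self-consistency argument. One assumes that the field is constant, distributes the drifting oscillators according to their stationary law, and requires the population to reproduce the field.

For finitely many oscillators these assumptions are false, and the classical mean-field limit controls the error only on bounded time intervals. Kopell asked, for the Kuramoto model, for a theorem closing this gap: for large $N$ and most data, does the order parameter stay within $O(N^{-1/2})$ of the self-consistent value most of the time? See \cite[Section 5]{Str}. We prove a theorem of this kind, without the rate, for the \emph{partial death} state found by Ariaratnam and Strogatz \cite{AS} in the Winfree model.

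The \emph{Winfree model} is the system
\begin{equation}\label{W}
\dot\theta_i=\omega_i+\kappa R_N(t)S(\theta_i),\qquad R_N(t)=\frac1N\sum_{j=1}^N I(\theta_j(t)),\qquad \theta_i(0)=\theta_i^0,\quad 1\le i\le N,
\end{equation}
with coupling strength $\kappa>0$. The data $(\omega_i,\theta_i^0)$ may depend on $N$. We write $\T=\R/2\pi\mathbb Z$, $m$ for the uniform probability measure on $\T$, and $|\theta-\theta'|$ for the distance on $\T$. Throughout the paper we assume:
\begin{enumerate}
\item[(S)] $S\in C^2(\T)$ has exactly two critical points, both nondegenerate, and $S(0)=0>S'(0)$.
\item[(I)] $I$ is a nonnegative Lipschitz function on $\T$ with $I(0)>0$.
\end{enumerate}
Let $\theta_-$ and $\theta_+$ be the maximum and minimum points of $S$. We call $I$ a \emph{pulse} if it is constant on a neighborhood of $\theta_-$ and on a neighborhood of $\theta_+$. For $S=-\sin$, every $I$ with compact support in $(-\pi/2,\pi/2)$ is a pulse. For compactly supported influence functions in the Winfree model, see \cite{GMP}.

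We now describe the mean-field prediction. Put
\[
e_\pm=-S(\theta_\pm),\qquad D=[e_-,e_+],\qquad d(x)=\min_\pm|x-e_\pm|,\qquad v_x=x+S,
\]
and note that $e_-<0<e_+$. Consider the equation $\dot\theta=v_x(\theta)$.
\begin{itemize}
\item If $x\in D$, the oscillator is \emph{dead}. It has a stable rest point $\vs_x$ and an unstable one $\vu_x$, which merge when $x=e_\pm$. We set $\pi_x=\delta_{\vs_x}$ and $\rho(x)=0$.
\item If $x\notin D$, the oscillator \emph{survives}. Its rotation number is $\rho(x)=2\pi/\int_\T v_x^{-1}d\theta$, and its invariant law $\pi_x$ has density $p_x=\rho(x)/(2\pi v_x)$.
\end{itemize}
Write $\bar\phi(x)=\int\phi\,d\pi_x$. For a frequency law $\nu$, the \emph{self-consistency equation} is
\begin{equation}\label{SC}
R_*=\int\bar I\Big(\frac{\omega}{\kappa R_*}\Big)\,d\nu(\omega).
\end{equation}
With $h=\kappa R_*$, the predicted rotation number of oscillator $i$ is $h\rho(\omega_i/h)$. For $S=-\sin$ this equals $\operatorname{sgn}(\omega_i)\sqrt{(\omega_i^2-h^2)_+}$.

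\begin{definition}
Given a solution $R_*>0$ of \eqref{SC} and one solution of \eqref{W} for each $N$, set
\[
\Dev=\limsup_{T\to\infty}\ \limsup_{N\to\infty}\ \sup_{t\ge0}\Big(\frac1T\int_t^{t+T}|R_N(s)-R_*|^2ds\Big)^{1/2}.
\]
We say that \emph{mean-field theory is exact} if $\Dev=0$ and
\begin{equation}\label{rot}
\lim_{N\to\infty}\ \max_{i\le N}\ \limsup_{t\to\infty}\Big|\frac{\theta_i(t)}t-h\rho\Big(\frac{\omega_i}h\Big)\Big|=0 .
\end{equation}
\end{definition}

\begin{remark}
Tiling $[0,\infty)$ by windows of a fixed length shows that $\Dev=0$ implies
\begin{equation}\label{long}
\lim_{N\to\infty}\limsup_{T\to\infty}\frac1T\int_0^T|R_N(t)-R_*|^2dt=0 .
\end{equation}
It also implies the same statement with the two limits interchanged, or taken jointly in any way.
\end{remark}

Our starting point is the theorem of Ryoo \cite{R1}: for $S=-\sin$, $I=1+\cos$ and $\kappa>2\max_i|\omega_i|$, almost every solution of \eqref{W} converges to the stable equilibrium. If $\nu$ has unbounded support, this hypothesis fails for large $N$ at every fixed $\kappa$. Indeed, there is then no equilibrium. We allow any law with a regular tail:
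\begin{enumerate}
\item[(G)] For some $A,a>0$, the law $\nu$ has a $C^1$ density $g$ on $\{|\omega|\ge A\}$, and there $g(\omega)+|\omega g'(\omega)|\le A|\omega|^{-1-a}$.
\end{enumerate}
Gaussian and Lorentzian laws with any center satisfy (G). Our main result is the following.

\begin{theorem}\label{main}
Let $I$ be a pulse and assume {\rm(G)}. There is $\kappa_0=\kappa_0(S,I,A,a)$ such that the following holds for all $\kappa\ge\kappa_0$. Equation \eqref{SC} has exactly one solution $R_*\in[I(0)/2,2I(0)]$. Mean-field theory is exact for every sequence of data satisfying
\begin{equation}\label{data}
\frac1N\sum_{i=1}^N\delta_{(\omega_i,\theta_i^0)}\longrightarrow\nu\otimes m\quad\text{weakly}.
\end{equation}
\end{theorem}

\begin{corollary}\label{prob}
In the setting of Theorem \ref{main}, let the pairs $(\omega_i,\theta_i^0)$ be independent with law $\nu\otimes m$. For each $\eps>0$ there is $c>0$ such that, for all large $N$,
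\[
\mathbb P\Big\{\limsup_{T\to\infty}\frac1T\int_0^T|R_N(t)-R_*|^2dt\le\eps\Big\}\ge1-e^{-cN}.
\]
\end{corollary}

The coupling is fixed as $N\to\infty$, so for Gaussian or Lorentzian $\nu$ the number of survivors is proportional to $N$. In the next theorem the survivors are the majority, and there is no condition on the initial phases.

Fix a probability density $g_1\in C^1(\R)$ that is positive exactly on $(0,1)$. Let $\nu_\Gamma$ be the law of $1+\Gamma\xi$, where $\xi$ has density $g_1$. Put $I_0=\int I\,dm$ and $\kappa_{\rm d}=1/(e_+I_0)$.

\begin{theorem}\label{onset}
Let $I$ be a pulse. There are $\kappa_1>\kappa_{\rm d}$ and $\Gamma_0$ such that the following holds for $\Gamma\ge\Gamma_0$, $\nu=\nu_\Gamma$ and all $0<\kappa\le\kappa_1$. Equation \eqref{SC} has exactly one solution $R_*\in[I_0/2,2I_0]$. Mean-field theory is exact whenever $\frac1N\sum_i\delta_{\omega_i}\to\nu_\Gamma$ weakly, for every choice of initial phases. Moreover, $R_*\to I_0$ as $\Gamma\to\infty$, uniformly in $\kappa$.
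\end{theorem}

The predicted dead fraction is positive exactly when $e_+\kappa R_*>1$. Thus Theorem \ref{onset} covers the transition from incoherence to partial death, which takes place near $\kappa_{\rm d}$.

\begin{remark}
These results have three limitations. They give no rate in $N$. They concern strong coupling or broad bands, and not the whole partial death region of \cite{AS}. Finally, we do not prove exactness for $I=1+\cos$, for which Theorem \ref{general} below leaves a small error term.
\end{remark}

\noindent{\bf Roadmap.} Section \ref{sec:gallery} states the response estimate behind the proofs and the result for general $I$. Section \ref{sec:history} discusses earlier work. Sections \ref{sec:energy} and \ref{sec:dead} prove the response estimate. Section \ref{sec:boot} proves the results on \eqref{W}. Appendix \ref{app} contains elementary facts about $S$.

\section{Gallery of further results}\label{sec:gallery}

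\subsection{The response of a population to a common signal}
Rescale time by $h$, and put $x_i=\omega_i/h$ and $w=R_N/R_*-1$. Each oscillator in \eqref{W} then solves
\begin{equation}\label{driven}
\dot\theta=x+(1+w(t))S(\theta).
\end{equation}
We now forget where $w$ came from. A \emph{signal} is any continuous function $w$ with $|w|\le K$, where $K$ is fixed but need not be small. We write $\|w\|_T=(\frac1T\int_0^Tw^2dt)^{1/2}$.

Let $\mu$ be a finite measure on $\R$ with a $C^1$ density $\chi$ on $\R\setminus D$. Define its \emph{gain} and its \emph{defect} by
\begin{align*}
G(\mu)&=\int_Dd(x)^{-3/4}d\mu+\sum_{\lambda\in2^{\mathbb Z}}\min\{1,\lambda^{1/16}\}\sup_{\substack{x\notin D\\ \lambda/2\le d(x)\le2\lambda}}\big(\chi(x)+\lambda|\chi'(x)|\big),\\
\Def(\mu,\phi)&=\int_D|\phi(\vu_x)-\phi(\vs_x)|\,d\mu .
\end{align*}

\begin{theorem}\label{response}
There is $C_0=C_0(S)$ with the following property. Suppose that $\frac1N\sum_{j\in\mathcal B_N}\delta_{x_j}\to\mu$ weakly, where $G(\mu)<\infty$, and let $\phi$ be Lipschitz. Then there are numbers $\eps_{N,T}\ge0$ with $\lim_{T\to\infty}\limsup_{N\to\infty}\eps_{N,T}=0$ such that
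\[
\Big\|\frac1N\sum_{j\in\mathcal B_N}\phi(\theta_j)-\int\bar\phi\,d\mu\Big\|_T\le C_0\Lip(\phi)\,G(\mu)\,\|w\|_T+\Def(\mu,\phi)+\eps_{N,T}
\]
for every signal $w$ and all solutions $\theta_j$ of \eqref{driven} with $x=x_j$.
\end{theorem}

Two features matter. First, the bound is linear in $\|w\|_T$, so it can be closed when $w$ is generated by the population. Second, it is uniform in the initial phases. We may therefore restart it at an arbitrarily late time, when nothing is known about the phases of the survivors.

\subsection{General influence functions}
Let $\mu$ be the law of $\omega/h$ under $\nu$, and let $\beta=\mu(\R\setminus D)$ be the predicted surviving fraction.

\begin{theorem}\label{general}
Assume {\rm(G)}. There are $\kappa_0,C,C'$, depending only on $S,I,A,a$, such that for $\kappa\ge\kappa_0$ equation \eqref{SC} has a solution $R_*\in[I(0)/2,2I(0)]$. For any such solution and any data satisfying \eqref{data},
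\[
\Dev\le C\int_{\{x\in D:\ d(x)\le C\beta\}}|I(\vu_x)-I(\vs_x)|\,d\mu\le C'\kappa^{-a}\beta^{3/2}.
\]
\end{theorem}

For the standard model with Lorentzian frequencies, $\beta$ is of order $\kappa^{-1}$ and the error is $O(\kappa^{-5/2})$. For a pulse, the integrand vanishes once $\beta$ is small.

\section{Previous work and open questions}\label{sec:history}

\subsection{Finite populations}
Ha, Park and Ryoo \cite{HPR} proved complete oscillator death from restricted initial data. Ryoo \cite{R1,R2} obtained it for almost every initial datum, at a coupling independent of $N$. Criteria for a subpopulation to stay bounded appear in \cite{KHY,R1,R2}. Bronski and Wang \cite{BW} gave such criteria for the Kuramoto model.

These trapping arguments treat the survivors as a bounded perturbation. They can therefore locate the mean field only up to an error comparable to the surviving fraction. Uniform-in-time propagation of chaos is known in settings where the whole population synchronizes; see \cite{CLP}. We know of no published result that identifies exactly the infinite-time mean field of a large noiseless population in a hybrid state.

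\subsection{Infinite populations}
The partial death state was computed in \cite{AS}. For sinusoidal $S$, the Ott--Antonsen reduction \cite{OA} gives a formal low-dimensional description \cite{PM,GMP}. It is unavailable for general $S$. For the kinetic Kuramoto equation, partially locked states are locally stable by Landau damping \cite{DFG}; see also the survey \cite{DF}. These theorems require regular perturbations, and they do not pass to finite $N$ at infinite time.

\subsection{Sources of the method}
The energy identity in Section \ref{sec:energy} is modeled on Dietert's energy method \cite{Die} for sinusoidal coupling, which uses the variable dual to the frequency and the weight $1/|k|$ on the $k$th harmonic. Lemma \ref{distortion} plays the role of the nonlinear Plancherel identity of scattering theory \cite{TT}, which is available only in the sinusoidal case. The first step of Lemma \ref{concentrate} is the bootstrapping argument of \cite{R1}.

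\subsection{Open questions}
The defect has a dynamical meaning. A rare fluctuation of the field might carry a barely dead oscillator to its unstable rest point and leave it there for a very long time, as in the canard cycles of \cite{GI}. We cannot rule this out. For a pulse it does not matter, because both rest points of such an oscillator exert the same influence.

\begin{question}
For independent random data, does Theorem \ref{main} hold for $I=1+\cos$?
\end{question}

\begin{question}
For independent random data, is the infinite-time average in \eqref{long} of order $1/N$?
\end{question}

\section{An energy estimate for the survivors}\label{sec:energy}

In this section and the next, $C$, $c$ and the constants implicit in $\asymp$ depend only on $S$.

Fix a signal $w$, and let $\Phi^x_t$ be the flow of \eqref{driven}. A \emph{population} is a measurable family of probability measures $f_x(t)=(\Phi^x_t)_\#f_x(0)$ on $\T$. Point masses are allowed. For a real function $\psi(x,\theta)$, put
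\[
Y[\psi](t)=\int\big\langle f_x(t)-\pi_x,\ \psi(x,\cdot)\big\rangle\,dx .
\]

We work in one dyadic layer at a time. For $\lambda>0$, let
\[
J=e_++[\lambda/2,2\lambda],\qquad J'=e_++[\lambda/4,4\lambda],\qquad B=1+\lambda^{-1/4}.
\]
The layers to the left of $e_-$ are treated in the same way. Fix a smooth $\zeta:\R\to[0,1]$ that is supported in $J'$, equals $1$ on $J$, and satisfies $|\zeta'|\le C/\lambda$. For Lipschitz $\psi$ supported in $J'\times\T$, set
\[
\|\psi\|_\lambda=\operatorname*{ess\,sup}_x\big(\|\psi(x,\cdot)\|_{2}+\lambda\|\partial_x\psi(x,\cdot)\|_{2}\big),
\qquad \widehat\psi(\tau,\theta)=\int e^{-i\tau x}\psi(x,\theta)\,dx,
\]
where $\|\cdot\|_2$ is the norm of $L^2(\T)$. The Cauchy--Schwarz inequality with weight $1+\lambda^2\tau^2$ and Plancherel's theorem give
\begin{equation}\label{wiener}
\int\|\widehat\psi(\tau,\cdot)\|_2\,d\tau\le C\|\psi\|_\lambda .
\end{equation}

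The constants $C_\lambda$ may also depend on $\lambda$ and $K$. The symbol $o(1)$ denotes a quantity that tends to $0$ as $T\to\infty$, \emph{uniformly over signals and populations}. Its rate may depend on $\lambda$, on $K$, and on bounds for the supremum and the Lipschitz constant of the test function.

\subsection{Distortion}
For $x\notin D$, let $b_x=(Sp_x)'/p_x=xS'/v_x$. Then $\langle\pi_x,b_x\rangle=0$, and Lemma \ref{facts}(b) gives
\begin{equation}\label{Bbound}
\|\zeta Sp\|_\lambda+\|\zeta b\|_\lambda\le CB .
\end{equation}
Define
\[
E_x(t,\theta)=\int_0^tw(s)\,b_x(\Phi^x_s\theta)\,ds,\qquad
\Lambda_x=\max_{t\le T,\ \theta\in\T}|E_x(t,\theta)|,\qquad Q=\frac1T\int\zeta^2\Lambda_x\,dx .
\]
Differentiating in $t$ and using $p_x'/p_x=-S'/v_x$, we find
\begin{equation}\label{jac}
p_x(\Phi^x_t\theta)\,\partial_\theta\Phi^x_t(\theta)=p_x(\theta)\,e^{E_x(t,\theta)} .
\end{equation}
Hence, for $x\in J'$ and $t\le T$,
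\begin{equation}\label{dist}
C_\lambda^{-1}e^{-\Lambda_x}\le\partial_\theta\Phi^x_t\le C_\lambda e^{\Lambda_x},\qquad \Lambda_x\le C_\lambda T .
\end{equation}

\subsection{The energy inequality}

\begin{lemma}\label{energy}
For every population and every Lipschitz $\psi$ supported in $J'\times\T$,
\[
\|Y[\zeta\psi]\|_T\le C\|\psi\|_\lambda\big(B\|w\|_T+\sqrt Q\big)+o(1).
\]
\end{lemma}

\begin{proof}
Assume $T\ge2$. Convolve $f_x(0)$ with a smooth bump of width $T^{-1}e^{-\Lambda_x}$, and transport the result by $\Phi^x_t$. By \eqref{dist}, this changes $Y[\zeta\psi]$ on $[0,T]$ by at most $C_\lambda\Lip(\psi)/T$. So we may assume that the $f_x(t)$ are $C^1$ densities with
\[
f_x(t)\le C_\lambda Te^{2\Lambda_x}\qquad(x\in J',\ t\le T).
\]

For a function $F$ on $\T$ with Fourier coefficients $F^{(k)}$, let $\mathcal H(F)=\sum_{k\ne0}|F^{(k)}|^2/|k|$. A probability density bounded by $M_1\ge2$ has $\mathcal H\le C\log M_1$. To see this, use the boundedness of the coefficients for $|k|\le M_1$ and Parseval's identity for $|k|>M_1$. Thus $F_x=f_x-p_x$ satisfies
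\begin{equation}\label{logen}
\mathcal H(F_x(t))\le C\Lambda_x+C_\lambda\log T .
\end{equation}

Since $v_xp_x$ does not depend on $\theta$, the continuity equation gives
\[
\partial_tF_x+\partial_\theta\big((x+(1+w)S)F_x+wSp_x\big)=0 .
\]
Let $z(t,\tau,\theta)=\int e^{-i\tau x}\zeta(x)F_x(t,\theta)\,dx$ and $q=\widehat{\zeta Sp}$. The function $z$ has mean zero in $\theta$. Let $Z$ be its antiderivative in $\theta$ with mean zero. Then
\[
\partial_tZ+i\partial_\tau z+(1+w)Sz+wq
\]
does not depend on $\theta$. Multiply it by $\bar z$, integrate over $\T$, and take imaginary parts. The term containing $(1+w)S$ is real and drops out. Integration by parts gives $\partial_t\int Z\bar z=2i\im\int\partial_tZ\,\bar z$. Therefore
\begin{equation}\label{identity}
\partial_\tau\|z\|_2^2+\partial_t\im\int_\T Z\bar z\,d\theta=-2w\im\int_\T q\bar z\,d\theta .
\end{equation}

Let $M(\tau)^2=\frac1T\int_0^T\|z(t,\tau,\cdot)\|_2^2\,dt$ and $M=\sup_\tau M(\tau)<\infty$. By Plancherel's theorem $M(\cdot)\in L^2(\R)$, so $\liminf_{\tau\to-\infty}M(\tau)=0$. We also have $|\int Z\bar z\,d\theta|\le C\mathcal H(z)$ and
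\[
\int\mathcal H(z(t,\tau,\cdot))\,d\tau=2\pi\int\zeta^2\mathcal H(F_x(t))\,dx .
\]
Average \eqref{identity} over $t\in[0,T]$ and integrate in $\tau$ from $-\infty$ to an arbitrary point. By \eqref{wiener}, \eqref{Bbound} and \eqref{logen},
\[
M^2\le CB\|w\|_TM+CQ+C_\lambda\frac{\log T}T .
\]
Hence $M\le C(B\|w\|_T+\sqrt Q)+o(1)$. Finally, $Y[\zeta\psi](t)=\frac1{2\pi}\iint z\,\overline{\widehat\psi}\,d\theta\,d\tau$. Minkowski's inequality and \eqref{wiener} give $\|Y[\zeta\psi]\|_T\le CM\|\psi\|_\lambda$.
\end{proof}

\subsection{Bootstrapping the distortion}
The trivial bound on $Q$ is linear in $\|w\|_T$, and we need a quadratic one. The distortion is itself an observable of a suitably chosen population, so Lemma \ref{energy} applies to it.

\begin{lemma}\label{distortion}
We have $Q\le CB^2\|w\|_T^2+o(1)$.
\end{lemma}

\begin{proof}
Let $Q'=\frac1T\int\zeta^2\max_\theta|E_x(T,\theta)|\,dx$, which involves only the final time. Integrating \eqref{jac} gives $\int p_xe^{E_x(T,\theta)}d\theta=1$. So $E_x(T,\cdot)$ has a zero, and $\max|E_x(T,\cdot)|\le\max E_x(T,\cdot)-\min E_x(T,\cdot)$.

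Choose a maximizer and a minimizer of $E_x(T,\cdot)$, measurably in $x$. Let $Y^+$ and $Y^-$ refer to the two populations that start from the point masses at these points. Since $\langle\pi_x,b_x\rangle=0$,
\[
Q'\le\frac1T\int_0^Tw\,\big(Y^+[\zeta^2b]-Y^-[\zeta^2b]\big)\,dt .
\]
Apply Lemma \ref{energy} with $\psi=\zeta b$ and use \eqref{Bbound}. For some $C_1=C_1(S)$ we obtain
\begin{equation}\label{end}
Q'\le CB\|w\|_T\big(B\|w\|_T+\sqrt Q\big)+o(1)\le C_1B^2\|w\|_T^2+\tfrac12Q+o(1).
\end{equation}

Let $\alpha(T)$ be the supremum of $Q-2C_1B^2\|w\|_T^2$ over all signals on $[0,T]$. Then $0\le\alpha(T)\le C_\lambda$. By \eqref{end}, every signal on an interval of length $L$ satisfies
\[
Q'\le2C_1B^2\|w\|_L^2+\tfrac12\alpha(L)+\eta(L),\qquad\text{where }0\le\eta(L)\to0\text{ as }L\to\infty .
\]
Now cut $[0,T]$ into blocks of length $L$. Each $E_x(t,\theta)$ is a sum of final-time distortions of complete blocks, plus a remainder of size at most $C_\lambda L$. Summing the last inequality over the blocks gives
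\[
\alpha(T)\le\tfrac12\alpha(L)+\eta(L)+C_\lambda L/T .
\]
Let $T\to\infty$ and then $L\to\infty$. We get $\limsup\alpha\le\frac12\limsup\alpha$, so $\alpha(T)\to0$.
\end{proof}

The two lemmas together show that, for Lipschitz $\psi$ supported in $J\times\T$,
\begin{equation}\label{layer}
\|Y[\psi]\|_T\le CB\|\psi\|_\lambda\|w\|_T+o(1).
\end{equation}

\subsection{The edge of the dead band}
The factor $B$ blows up as $\lambda\to0$, because slow survivors accumulate near $\theta_+$. We remove this loss by transporting the test function along the critical flow.

\begin{proposition}\label{edge}
Let $\chi\in C^1$ be supported in $J$ with $|\chi|+\lambda|\chi'|\le1$, and let $\phi$ be Lipschitz on $\T$. Then
\[
\|Y[\chi\phi]\|_T\le C\min\{1,\lambda^{1/16}\}\Lip(\phi)\|w\|_T+o(1).
\]
\end{proposition}

\begin{proof}
Adding a constant to $\phi$ does not change $Y[\chi\phi]$, so we may assume $\phi(\theta_+)=0$ and $\Lip(\phi)=1$. For $\lambda\ge1$ the claim is \eqref{layer}. Let $\lambda<1$. By uniform approximation we may take $\phi$ smooth; the approximation error is arbitrarily small, uniformly in $T$.

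Let $\Psi_s$ be the flow of $v=e_++S$, and put $\phi_s=\phi\circ\Psi_s$. The coordinate $y=\int^\theta v^{-1}$ maps $\T\setminus\{\theta_+\}$ onto $\R$ and turns $\Psi_s$ into $y\mapsto y+s$. Write $\langle y\rangle=1+|y|$. By Lemma \ref{facts}(a), $|\theta-\theta_+|\asymp\langle y\rangle^{-1}$ and $v\asymp\langle y\rangle^{-2}$. Therefore
\[
\|\phi_s\|_2^2\le C\int\frac{dy}{\langle y+s\rangle^2\langle y\rangle^2}\le\frac C{\langle s\rangle^2},\qquad
\Psi_s'=\frac{v\circ\Psi_s}v\le C\frac{\langle y\rangle^2}{\langle y+s\rangle^2}\le C\langle s\rangle^2 .
\]
Since $\int\Psi_s'\,d\theta=2\pi$, it follows that
\begin{equation}\label{phis}
\|\phi_s\|_2\le C\langle s\rangle^{-1},\qquad\|\phi_s'\|_\infty\le C\langle s\rangle^2,\qquad\|\phi_s'\|_2\le C\langle s\rangle .
\end{equation}

We have $\partial_s\phi_s=v\phi_s'$. So along a solution of \eqref{driven},
\[
\frac d{ds}\phi_s(\theta(t-s))=-\big[(x-e_++w(t-s)S)\,\phi_s'\big](\theta(t-s)).
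\]
Integrate over $0\le s\le L$ and average over the population. Subtract the same identity for $w=0$, averaged over the invariant law $\pi_x$. For $t\ge L$ this gives
\begin{align*}
Y[\chi\phi](t)={}&Y[\chi\phi_L](t-L)+\int_0^LY[(x-e_+)\chi\phi_s'](t-s)\,ds\\
&+\int_0^Lw(t-s)\int\chi(x)\,\langle f_x(t-s),S\phi_s'\rangle\,dx\,ds .
\end{align*}
Take $L=\lambda^{-5/16}$. The times $t<L$ contribute $o(1)$. Estimate the first two terms by \eqref{layer} and \eqref{phis}. For the third, use \eqref{phis} and $\int|\chi|\le2\lambda$. The result is
\[
\|Y[\chi\phi]\|_T\le C\big(\lambda^{-1/4}L^{-1}+\lambda^{3/4}L^2+\lambda L^3\big)\|w\|_T+o(1).
\]
The three terms in parentheses equal $\lambda^{1/16}$, $\lambda^{1/8}$ and $\lambda^{1/16}$.
\end{proof}

\section{Dead oscillators and the response estimate}\label{sec:dead}

A signal can force a dead oscillator to make a full turn. The next lemma shows that such turns must be paid for in $\|w\|_T^2$.

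\begin{lemma}\label{dead}
Let $x\in(e_-,e_+)$ and $r(\theta)=\min\{|\theta-\vs_x|,|\theta-\vu_x|\}$. Every solution of \eqref{driven} satisfies
\[
\|r(\theta)\|_T\le Cd(x)^{-3/4}\|w\|_T+CT^{-1/2}.
\]
\end{lemma}

\begin{proof}
Put $\ell=|\vs_x-\vu_x|$. By Lemma \ref{facts}(c), $\ell\asymp d(x)^{1/2}$ and $|v_x|\asymp r(r+\ell)$. The rest points cut $\T$ into a short arc, of length $\ell$, and a long arc. The signs of $v_x$ on these arcs are opposite. The integral of $|v_x|(r+\ell)^{-2}$ is $\asymp1$ over the long arc and $\asymp\ell$ over the short one.

Let $\sigma=(r+\ell)^{-2}$ on the long arc and $\sigma=k(r+\ell)^{-2}$ on the short one, where $k\asymp1/\ell$ is chosen so that $\int_\T\sigma v_x=0$. Then $W'=-\sigma v_x$ defines a $C^1$ function $W$ on $\T$ whose oscillation is at most $C$. Moreover, $\sigma\le C\ell^{-3}$ and $\sigma v_x^2\ge cr^2$. Hence
\[
\frac d{dt}W(\theta)=-\sigma v_x(v_x+wS)\le-\tfrac12\sigma v_x^2+\tfrac12\sigma S^2w^2\le-cr^2+C\ell^{-3}w^2 .
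\]
Integrating over $[0,T]$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{response}]
Since $G(\mu)<\infty$, the measure $\mu$ has no atoms at $e_\pm$. So the restrictions of the empirical measures to $D$ and to $\R\setminus D$ converge separately. We treat the two groups in turn.

\emph{Dead oscillators.} For $x\in D$,
\[
|\phi(\theta)-\bar\phi(x)|\le\Lip(\phi)\,r(\theta)+|\phi(\vu_x)-\phi(\vs_x)| .
\]
Fix $\eta>0$. Apply Lemma \ref{dead} to the indices with $d(x_j)\ge\eta$, and the bound $r\le\pi$ to the others. Sum by Minkowski's inequality and let $N\to\infty$. The functions $\phi(\vs_x)$ and $\phi(\vu_x)$ are continuous on $D$. So the contribution of this group is at most
\[
C\Lip(\phi)\|w\|_T\int_Dd^{-3/4}d\mu+\Def(\mu,\phi)+C\Lip(\phi)\big(T^{-1/2}+\mu\{d\le\eta\}\big),
\]
up to an error that tends to $0$ as $N\to\infty$, uniformly in $w$ and in the phases. The number $\eta$ is arbitrary.

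\emph{Survivors.} Take a smooth dyadic partition of unity on $\R\setminus D$, and split the density $\chi$ into pieces supported in the layers. Apply Proposition \ref{edge} to finitely many of them. The remaining pieces have arbitrarily small total mass and are bounded trivially. Thus every population satisfies
\begin{equation}\label{cont}
\Big\|\int_{\R\setminus D}\langle f_x-\pi_x,\phi\rangle\,d\mu\Big\|_T\le C\Lip(\phi)G(\mu)\|w\|_T+o(1).
\end{equation}

It remains to pass to finite $N$. We may assume $\mu(\R\setminus D)>0$. By weak convergence, we can couple a random variable $X$, with law proportional to $\mu|_{\R\setminus D}$, and a uniformly distributed index $j$ with $x_j\notin D$, so that $|X-x_j|\to0$ in probability as $N\to\infty$. Let $f_x(0)$ be the conditional law of $\theta_j(0)$ given $X=x$. By Gr\"onwall's inequality,
\[
|\Phi^X_t(\theta_j(0))-\theta_j(t)|\le|X-x_j|\,Te^{C(1+K)T}\qquad(t\le T).
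\]
So for fixed $T$,
\[
\sup_{t\le T}\Big|\frac1N\sum_{x_j\notin D}\phi(\theta_j(t))-\int_{\R\setminus D}\langle f_x(t),\phi\rangle\,d\mu\Big|\longrightarrow0\qquad(N\to\infty),
\]
uniformly in $w$ and in the phases. Together with \eqref{cont}, this completes the proof.
\end{proof}

\section{Closing the feedback loop}\label{sec:boot}

Unless stated otherwise, we now use the variables of \eqref{driven}. Thus $\mu$ is the law of $\omega/h$, and $w=R_N/R_*-1$ is a signal with $K=1+\|I\|_\infty/R_*$. Equation \eqref{SC} says that $\int\bar I\,d\mu=R_*$. Rescaling time does not change $\Dev$. The function $\bar I$ is bounded and is continuous away from $e_\pm$.

\subsection{Rotation numbers}

\begin{lemma}\label{rotlem}
If $\Dev=0$, then \eqref{rot} holds.
\end{lemma}

\begin{proof}
During a time $L$, a solution of $\dot\theta=v_x(\theta)$ advances by $\rho(x)L$, up to an error of at most $2\pi$. A solution of \eqref{driven} with the same starting point differs from it by at most $Ce^{CL}\int|w|$, where the integral is over that time interval and $C$ does not depend on $x$. Summing over consecutive intervals gives
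\[
\limsup_{t\to\infty}|\theta_i(t)/t-\rho(x_i)|\le\frac{2\pi}L+Ce^{CL}\limsup_{T\to\infty}\|w\|_T .
\]
Use \eqref{long} to let $N\to\infty$, and then let $L\to\infty$.
\end{proof}

\subsection{Broad bands}

\begin{proof}[Proof of Theorem \ref{onset}]
Since $I$ is a pulse, there is $\eta\in(0,e_+)$ with $I(\vs_x)=I(\vu_x)$ for $x\in[e_+-\eta,e_+]$. Choose $\kappa_1>\kappa_{\rm d}$ such that $1/(\kappa_1I_0)>e_+-\eta$.

We have $\bar I(x)\to I_0$ as $x\to\infty$. So the right side of \eqref{SC}, which is continuous in $R_*$, tends to $I_0$ as $\Gamma\to\infty$, uniformly for $\kappa\le\kappa_1$ and $R_*\in[I_0/2,2I_0]$. Thus a solution exists in this interval for large $\Gamma$, and all such solutions tend to $I_0$. Fix one of them. For large $\Gamma$ we have $1/h\ge e_+-\eta$.

The measure $\mu$ has density $\chi(x)=\frac h\Gamma g_1\big(\frac{hx-1}\Gamma\big)$, supported in $[1/h,(1+\Gamma)/h]$. Hence $\Def(\mu,I)=0$. Only the layers with $\lambda\le4\Gamma/h$ meet the support, and on them $\chi+\lambda|\chi'|\le Ch/\Gamma$, where $C$ now also depends on $g_1$. Therefore
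\[
G(\mu)\le C\frac h\Gamma\log\Big(2+\frac\Gamma h\Big).
\]
Since $h\le2\kappa_1I_0$, we get $C_0\Lip(I)G(\mu)\le R_*/2$ for large $\Gamma$.

Apply Theorem \ref{response} with $\phi=I$ on any time window of length $T$. Its left side is $R_*\|w\|_T$, so $R_*\|w\|_T\le2\eps_{N,T}$ on every window. Thus $\Dev=0$, and Lemma \ref{rotlem} gives \eqref{rot}. Two different values of $R_*$ cannot both give $\Dev=0$ for the same data, so $R_*$ is unique.
\end{proof}

\subsection{Strong coupling}
Assume (G) and \eqref{data}. From now on, constants may depend on $S,I,A,a$, and $\kappa$ is large in terms of these.

As $\kappa\to\infty$, the right side of \eqref{SC} tends to $\bar I(0)=I(0)$, uniformly for $R_*\in[I(0)/2,2I(0)]$. It is continuous in $R_*$, because $\nu$ has no atoms in its tail. So a solution exists in this interval, and all such solutions tend to $I(0)$. Fix one of them.

Let $e_0=\frac12\min_\pm|e_\pm|$. On $\{|x|\ge e_0\}$ the measure $\mu$ has density $\chi(x)=hg(hx)$, and
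\begin{equation}\label{tail}
\chi+|x\chi'|\le C\kappa^{-a}|x|^{-1-a}.
\end{equation}
Also $\int\min\{1,|x|\}\,d\mu\to0$ as $\kappa\to\infty$. Hence
\begin{equation}\label{gamma}
\beta\to0\qquad\text{and}\qquad\gamma:=\int_D|x|\,d(x)^{-1/2}d\mu\to0\qquad(\kappa\to\infty).
\end{equation}
Define
\[
\Delta_*=\inf_{t_0\ge0}\ \limsup_{N\to\infty}\ \sup_{t\ge t_0}|w(t)| .
\]

\begin{lemma}\label{concentrate}
We have $\Delta_*\to0$ as $\kappa\to\infty$, uniformly over data satisfying \eqref{data}.
\end{lemma}

\begin{proof}
We use the original variables. Choose a small $\alpha>0$ such that $S'<0$ and $I\ge I(0)/2$ on $[-\alpha,\alpha]$. Put $r_0=\alpha I(0)/(8\pi)$. Consider the oscillators with
\[
|\theta_j^0|<\alpha\qquad\text{and}\qquad|\omega_j|<\kappa r_0\min\{S(-\alpha),-S(\alpha)\}.
\]
For large $\kappa$ and then large $N$, there are at least $\alpha N/(2\pi)$ of them. As long as $R_N\ge r_0$, they cannot leave $[-\alpha,\alpha]$. As long as they stay there, $R_N\ge2r_0$. By continuity, $R_N\ge r_0$ for all time.

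Now fix a small $\eps>0$. The zeros of $S$ are $0$ and $\vu_0$, and $|S|\ge c\eps$ at distance at least $\eps$ from both. So every oscillator with $|\omega_j|\le c\eps\kappa r_0/2$ and $|\theta_j^0-\vu_0|>\eps$ enters $[-\eps,\eps]$ by a time independent of $N$, and remains there. For large $\kappa$ and then large $N$, these oscillators make up a fraction at least $1-\eps$. From that time on, $|R_N-I(0)|\le C\eps$. Since $R_*\to I(0)$, the lemma follows.
\end{proof}

Let $V_x^{\rm s}$ and $V_x^{\rm u}$ be the closed arcs of radius $c_0d(x)^{1/2}$ around $\vs_x$ and $\vu_x$, with $c_0$ as in Lemma \ref{facts}(c). Outside their interiors, $|v_x|\ge cd(x)$. Fix $C_2$ so large that $\|S\|_\infty\le cC_2/2$, and put
\[
D_\Delta=\{x\in D:d(x)\ge C_2\Delta\},\qquad\Delta_0=\min\{1/2,\ e_0/C_2\}.
\]
By Lemma \ref{concentrate}, we may assume $\Delta_*<\Delta_0$.

\begin{lemma}\label{capture}
Let $\Delta_*<\Delta\le\Delta_0$ and $\eps>0$. There is $t_1$ such that, for all large $N$, all but $\eps N$ of the indices $j$ with $x_j\in D_\Delta$ have the following property. For $t\ge t_1$, the distance $\xi_j=|\theta_j-\vs_{x_j}|$ satisfies
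\begin{equation}\label{contract}
\dot\xi_j\le-c\,d(x_j)^{1/2}\xi_j+|x_j|\,|w|\qquad\text{almost everywhere}.
\end{equation}
\end{lemma}

\begin{proof}
Choose $t_0$ such that $|w|\le\Delta$ on $[t_0,\infty)$ for all large $N$. Let $x\in D_\Delta$ and $t\ge t_0$. Outside the interiors of the two arcs, $|wS|\le|v_x|/2$. So an oscillator that is outside $V^{\rm u}_x$ at such a time enters $V_x^{\rm s}$ within time $C/\Delta$ and stays there. On $V_x^{\rm s}$ we write
\[
\dot\theta=(1+w)\big(S(\theta)-S(\vs_x)\big)-wx ,
\]
and \eqref{contract} follows from Lemma \ref{facts}(c).

It remains to count the set $\mathcal U_N$ of indices $j$ with $x_j\in D_\Delta$ and $\theta_j(t)\in V^{\rm u}_{x_j}$ for all $t\in[t_0,t_0+L]$. We have
\[
|R_N(t)-R_N(s)|\le\frac1N\sum_j\min\big\{\|I\|_\infty,\ C(1+|x_j|)|t-s|\big\}.
\]
By tightness of the frequencies, the signals are therefore equicontinuous in $N$. Pass to a subsequence that realizes $\limsup|\mathcal U_N|/N$, and along which the signals converge uniformly on $[0,t_0+L]$. The corresponding flows then converge uniformly for $x\in D$.

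Let $U$ be the compact set of pairs $(x,\theta)\in D_\Delta\times\T$ whose trajectory under the limiting signal lies in $V_x^{\rm u}$ throughout $[t_0,t_0+L]$. The data $(x_j,\theta_j^0)$ with $j\in\mathcal U_N$ eventually lie in any given neighborhood of $U$. By \eqref{data},
\[
\limsup_{N\to\infty}|\mathcal U_N|/N\le(\mu\otimes m)(U).
\]
On each slice of $U$ with $x$ fixed, the limiting flow from time $0$ to time $t_0+L$ is injective and has derivative at least $\exp(-Ct_0+c\sqrt\Delta\,L)$. So $(\mu\otimes m)(U)\le\exp(Ct_0-c\sqrt\Delta\,L)$, which is less than $\eps$ for large $L$. Take $t_1=t_0+L+C/\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Let $\Delta$ and $\eps$ be as in Lemma \ref{capture}, and call the oscillators satisfying \eqref{contract} \emph{captured}. Note that $\frac1N\sum_j\bar I(x_j)\to R_*$, and that $\mu$ does not charge the endpoints of $D_\Delta$.

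\emph{Step 1: a pointwise bound.} By \eqref{contract}, after a time independent of $N$, every captured oscillator satisfies $\xi_j\le C|x_j|d(x_j)^{-1/2}\Delta+\eps$. Bound the contribution of all other oscillators trivially. Using \eqref{tail}, we get
\[
R_*\Delta_*\le C\gamma\Delta+C\mu(D\setminus D_\Delta)+C\beta+C\eps\le C(\gamma+\kappa^{-a})\Delta+C\beta+C\eps .
\]
Let $\eps\to0$ and $\Delta\downarrow\Delta_*$. By \eqref{gamma}, for large $\kappa$ we obtain
\begin{equation}\label{supbound}
\Delta_*\le C\beta .
\end{equation}

\emph{Step 2: a mean square bound.} Consider any window $[t,t+T]$ with $t\ge t_1$, and let $\|\cdot\|_T$ refer to it. For a captured oscillator, \eqref{contract} and Young's convolution inequality give
\[
\|\xi_j\|_T\le C|x_j|d(x_j)^{-1/2}\|w\|_T+C\Delta^{-1/4}T^{-1/2}.
\]
The uncaptured oscillators with $x_j\in D_\Delta$ contribute at most $C\eps$.

To the remaining indices, those with $x_j\notin D_\Delta$, we apply Theorem \ref{response}. Their limit measure is $\mu_\Delta=\mu|_{\R\setminus D_\Delta}$, which is supported in $\{|x|\ge e_0\}$. Since $|x|\ge d(x)$ outside $D$, the bound \eqref{tail} gives $G(\mu_\Delta)\le C\kappa^{-a}$.

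Adding the three contributions, we obtain
\[
R_*\|w\|_T\le C(\gamma+\kappa^{-a})\|w\|_T+\Def(\mu_\Delta,I)+C\eps+\eps'_{N,T},
\]
where $\eps'_{N,T}$ does not depend on $t$ and $\lim_T\limsup_N\eps'_{N,T}=0$. For large $\kappa$, the first term on the right is at most $\frac12R_*\|w\|_T$. Windows that begin before $t_1$ add at most $K^2t_1/T$ to the mean square. Since $\eps$ is arbitrary,
\[
\Dev\le2\Def(\mu_\Delta,I).
\]
Letting $\Delta\downarrow\Delta_*$ and using \eqref{supbound} proves the first inequality of the theorem. The second follows from \eqref{tail} and $|\vu_x-\vs_x|\le Cd(x)^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For a pulse, $I(\vu_x)=I(\vs_x)$ whenever $d(x)$ is small. By \eqref{gamma}, the integral in Theorem \ref{general} therefore vanishes for large $\kappa$. So $\Dev=0$, and Lemma \ref{rotlem} gives \eqref{rot}. This holds for every solution $R_*$ in the stated interval, so there is only one.
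\end{proof}

\begin{proof}[Proof of Corollary \ref{prob}]
There are a weak neighborhood $O$ of $\nu\otimes m$ and an $N_0$ such that the stated event occurs whenever $N\ge N_0$ and the empirical measure of the data lies in $O$. Otherwise we could construct a sequence of data satisfying \eqref{data} and violating \eqref{long}. By Sanov's theorem, the probability that the empirical measure lies outside $O$ is exponentially small in $N$.
\end{proof}

\appendix
\section{Elementary facts about the sensitivity function}\label{app}

\begin{lemma}\label{facts}
Write $d=d(x)$. The following hold with constants depending only on $S$.
\begin{enumerate}[(a)]
\item If $x\ge e_+$, then $|v_x(\theta)|\asymp d+|\theta-\theta_+|^2$. The analogous statement holds for $x\le e_-$.
\item If $x\notin D$, then $\|p_x\|_2+d\|\partial_xp_x\|_2+\|b_x\|_2+d\|\partial_xb_x\|_2\le C(1+d^{-1/4})$.
\item If $x\in(e_-,e_+)$, then $|\vs_x-\vu_x|\asymp d^{1/2}$ and $|v_x(\theta)|\asymp|\theta-\vs_x|\,|\theta-\vu_x|$. For some $c_0>0$, the arcs of radius $c_0d^{1/2}$ around $\vs_x$ and $\vu_x$ are disjoint, with $S'\le-cd^{1/2}$ on the first and $S'\ge cd^{1/2}$ on the second. Outside their interiors, $|v_x|\ge cd$.
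\end{enumerate}
\end{lemma}

\begin{proof}
By (S), we have $|S(\theta)-S(\theta_\pm)|\asymp|\theta-\theta_\pm|^2$ and $|S'(\theta)|\asymp\min_\pm|\theta-\theta_\pm|$. The first relation gives (a).

For (b), part (a) yields $\int|v_x|^{-1}d\theta\asymp\min\{d^{-1/2},d^{-1}\}$ and $(S')^2\le C|v_x|$. Hence
\[
\|p_x\|_2^2\le\max p_x\le C(1+d^{-1/2}).
\]
Since $b_x=S'-SS'/v_x$, we also get $\|b_x\|_2^2\le C+C\int|v_x|^{-1}d\theta\le C(1+d^{-1/2})$. Finally, $|v_x|\ge d$ and $|x|\ge d$ imply $|\partial_xp_x|\le2p_x/d$ and $|\partial_xb_x|\le2|b_x|/d$.

For (c), the two rest points lie on different arcs between $\theta_-$ and $\theta_+$. Each is at distance $\asymp d^{1/2}$ from $\{\theta_-,\theta_+\}$, and when $d$ is small both are close to the same critical point. This gives the estimate of $|\vs_x-\vu_x|$ and the bounds on $S'$.

If $d$ is bounded below, the product formula holds by compactness, since both zeros are simple. Suppose $d$ is small. Near the relevant critical point, $v_x(\theta)/((\theta-\vs_x)(\theta-\vu_x))$ is a second divided difference of $S$, so it equals $S''/2$ at some nearby point. Away from that critical point, both sides of the formula are $\asymp1$. The last assertion of (c) follows from the product formula.
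\end{proof}

\end{document}
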